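\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\Q}{\mathcal Q}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\sech}{\operatorname{sech}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Quasilinear ultrahyperbolic Schr\"odinger equations]{A short proof of large data well-posedness for the quasilinear ultrahyperbolic Schr\"odinger equation}
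\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pineau and Taylor on large data local well-posedness in $l^1H^s$ for quasilinear Schr\"odinger equations with non-degenerate, nontrapping metrics. The range of $s$ is unchanged, and uniqueness is extended to the class $L^\infty H^s$. The proof consists of one $L^2$ estimate for the linearized equation and a Nash--Moser iteration. It uses no paraproducts, no dual local energy spaces and no small data theory. The theorem was originally stated for arbitrary systems, and we show that it is false in that generality. It holds for all nonlinearities exactly when the equation is scalar or the metric is definite. Our proof covers both cases, as well as indefinite systems with a symmetry condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The subject of this article is the large data Cauchy problem for
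\begin{equation}\label{full}
i\partial_tu+g^{jk}(u,\nabla u)\partial_j\partial_ku=F(u,\nabla u),\qquad u(0)=u_0,\qquad u:\R\times\R^d\to\C^m,
\end{equation}
and for its divergence form variant
\begin{equation}\label{div}
i\partial_tu+\partial_jg^{jk}(u)\partial_ku=F(u,\nabla u),\qquad u(0)=u_0.
\end{equation}
The functions $g$ and $F$ are smooth in the real sense, so they may involve $\bar u$. The matrix $g$ is real and symmetric, and $F$ vanishes to second order at the origin.

For smooth, localized data, scalar equations of this kind were solved by Kenig, Ponce, Rolvung and Vega \cite{KPV98,KPV04,KPRV05,KPRV06}. Marzuola, Metcalfe and Tataru reached low regularity in the translation invariant spaces $l^1H^s$, for small data in \cite{MMT1} and for large nontrapping data with a positive definite metric in \cite{MMT3}. Pineau and Taylor \cite{PT} then treated indefinite metrics in the same spaces. The later results known to us concern small data \cite{IPT} or, for large data, definite metrics and weighted spaces \cite{SZ}.

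The difficulties are visible in the linearization of either equation,
\begin{equation}\label{lin}
i\partial_tv+\partial_jg^{jk}\partial_kv+b^j\partial_jv+\tilde b^j\partial_j\bar v+cv+\tilde c\bar v=0,
\end{equation}
in which $b^j,\tilde b^j,c,\tilde c$ are $m\times m$ matrices depending on $u$ and its derivatives. The coefficient $b$ amplifies a wave by the exponential of its integral along a bicharacteristic. The coefficient $\tilde b$ couples the frequencies $\xi$ and $-\xi$. For a definite metric this coupling is nonresonant. For an indefinite one it is resonant on the null cone, and one relies on the fact that $\tilde b^j\partial_j\bar v\cdot\bar v$ is a divergence up to lower order terms.

The proof in \cite{PT} constructs two families of multipliers for a frequency truncated metric, and uses them to estimate a paradifferential flow in local energy spaces and their duals. It takes the small data theorem and the multilinear estimates from \cite{MMT1}, and the nonlinear iteration from \cite{MMT3}. Our aim is a proof which needs none of this. Beyond elementary analysis, its only inputs are the classical symbol calculus and the sharp G\r{a}rding inequality.

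The statement also needs a correction. It is made in \cite[Theorem 1.3]{PT} for all $m\ge1$. However, the integration by parts just mentioned, used in \cite[Lemma 6.2]{PT}, requires the matrices $\tilde b^j$ to be symmetric. We show that the theorem itself fails for general indefinite systems.

\subsection{Statements of the results}
The data space $l^1H^s$ and the solution space $l^1X^s$ are those of \cite{MMT1,PT}. They are recalled in Section~\ref{prelim}.

\begin{definition}
A function $u_0$ is \emph{admissible} if the metric $g(u_0)$ is uniformly non-degenerate and \emph{nontrapping}. The latter means that every maximal bicharacteristic of $g^{jk}\xi_j\xi_k$ with $\xi\ne0$ tends to spatial infinity at both ends.
\end{definition}

We assume that one of the following conditions holds, identically in $u$.
\begin{enumerate}
\item[(A)] The matrices $b^j+(b^j)^*$ are scalar and the matrices $\tilde b^j$ are symmetric.
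\item[(B)] The metric is definite.
\item[(C)] The matrices $\tilde b^j$ vanish.
\end{enumerate}
Condition (A) is automatic when $m=1$.

\begin{theorem}\label{main}
Assume \textup{(A)}, \textup{(B)} or \textup{(C)}. Let $s>\frac d2+3$ for \eqref{full}, or $s>\frac d2+2$ for \eqref{div}. Every admissible $u_0\in l^1H^s$ generates a solution $u$ which remains admissible on a maximal interval $[0,T_*)$, with $T_*>0$. For each $T<T_*$:
\begin{enumerate}
\item[(i)] $u\in C([0,T];l^1H^s)\cap l^1X^s$.
\item[(ii)] $u$ is the only solution in $L^\infty([0,T];H^s)$ with datum $u_0$.
\item[(iii)] If $u_0\in l^1H^\sigma$ with $\sigma>s$, then $u\in C([0,T];l^1H^\sigma)\cap l^1X^\sigma$.
\item[(iv)] All data near $u_0$ in $l^1H^s$ are admissible and have lifespan greater than $T$. Their solutions depend continuously on them in $C([0,T];l^1H^s)\cap l^1X^s$.
\end{enumerate}
\end{theorem}

In particular, $T_*$ is lower semicontinuous. These are the conclusions of \cite{PT}, with uniqueness in a larger class.

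\begin{theorem}\label{ill}
Let $m\ge2$, and let $g$ be a constant, non-degenerate, indefinite metric. There are a quadratic $F$ and a Schwartz function $u_*$ with the following property. For any $s>\frac d2+2$, $T>0$ and $C>0$, every neighborhood of $u_*$ in $l^1H^s$ contains a datum for which \eqref{full} has no solution with $\|u\|_{L^\infty([0,T];H^s)}\le C$.
\end{theorem}

Thus the statement of \cite{PT} cannot be proved for every $m$ and every signature. It is true precisely when $m=1$ or the signature is definite, and Theorem~\ref{main} proves it in all those cases.

Several ideas below are borrowed. Positive commutators built from the bicharacteristic flow are due to Doi \cite{Doi} and Craig, Kappeler and Strauss \cite{CKS}. Proving local smoothing first, and then the energy estimate with an even integrating factor, is the strategy of \cite{KPV98,KPRV05}. Cutting this factor off in space, with control of its supremum, comes from Jeong and Oh \cite{JO} and from \cite{PT}. Lemma~\ref{transport} is a simplified form of the constructions in \cite{PT}, and Proposition~\ref{flow} adapts arguments of \cite{MMT3,PT}. The correction used in case (B) is a form of Chihara's diagonalization \cite{Chi}. The iteration is H\"ormander's \cite{Hor76}, with the data fed in dyadically as in Baldi and Haus \cite{BH}, and we track it with Tao's frequency envelopes \cite{Tao}. Poppenberg \cite{Pop} used Nash--Moser methods for smooth solutions of some quasilinear Schr\"odinger equations. A symmetry condition on conjugate terms of Schr\"odinger systems appears, in another setting, in M\'etivier and Rauch \cite{MR}.

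\subsection{Organization of the paper}
Section~\ref{prelim} fixes notation and Section~\ref{overview} outlines the argument. Section~\ref{bich} solves a transport inequality along the bicharacteristics. The linear estimate is stated in Section~\ref{linear} and proved in Section~\ref{linproof}. Theorems~\ref{main} and \ref{ill} are proved in Sections~\ref{nonlin} and \ref{counter}, respectively.

\section{Preliminaries}\label{prelim}
We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and inner product of $L^2(\R^d)$, and $D=-i\partial$. Space-time norms are taken over $[0,T]$, and $T\le1$ in all estimates.

\subsection{Littlewood--Paley decomposition and function spaces}
Fix a smooth radial $\varphi$ with $0\le\varphi\le1$, equal to $1$ on $B_1$ and supported in $B_2$. Put $S_{\le k}=S_{<k+1}=\varphi(2^{-k}D)$, $S_0=S_{\le0}$ and $S_k=S_{\le k}-S_{<k}$ for $k\ge1$. The symbol of $S_k$ is denoted by $\varphi_k$. Let $\Q_k$ be the family of dyadic cubes of side $2^k$, and $(\chi_Q)_{Q\in\Q_k}$ a smooth partition of unity adapted to it. For a norm $U$, let $\|u\|_{l^p_kU}$ be the $\ell^p$ norm of $(\|\chi_Qu\|_U)_{Q\in\Q_k}$. Then
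\begin{gather*}
\|u\|_X=\sup_{l\ge0}\sup_{Q\in\Q_l}2^{-l/2}\|u\|_{L^2([0,T]\times Q)},\qquad \|u\|_{X_j}=2^{j/2}\|u\|_X+\|u\|_{L^\infty L^2},\\
\|u\|_{l^1H^s}^2=\sum_{j\ge0}2^{2js}\|S_ju\|^2_{l^1_jL^2},\qquad \|u\|_{l^1X^s}^2=\sum_{j\ge0}2^{2js}\|S_ju\|^2_{l^1_jX_j}.
\end{gather*}
Functions which are smooth on the scale $2^{-k}$ will be measured by
\[
\|v\|_{H^n_k}=\sum_{|\alpha|\le n}2^{-k|\alpha|}\|\partial^\alpha v\|,\qquad
|v|_{k,n}=\sum_{Q\in\Q_k}\sum_{|\alpha|\le n}2^{-k|\alpha|}\|\partial^\alpha v\|_{L^\infty L^2(Q)}.
\]
Translations change each of these norms by at most a fixed factor. Hence convolution with an integrable kernel is bounded on each of them. It follows that
\begin{equation}\label{smooth}
\begin{gathered}
|S_{\le k}v|_{k,n}\lesssim|v|_{k,0},\qquad |S_ku_0|_{k,n}\lesssim\|S_ku_0\|_{l^1_kL^2},\\
|(1-S_{<k})v|_{k,0}\lesssim2^{-(k-j)n}|v|_{j,n}\quad(j<k).
\end{gathered}
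\end{equation}
For the last bound, write $1-S_{<k}=2^{-kn}\sum_{|\alpha|=n}T_\alpha\partial^\alpha$, where the $T_\alpha$ are convolutions with kernels bounded in $L^1$. The Sobolev inequality on cubes of side $2^{-k}$ gives
\begin{equation}\label{sob}
\sum_{Q\in\Q_k}\|\partial^\alpha v\|_{L^\infty([0,T]\times Q)}\lesssim2^{k(d/2+|\alpha|)}|v|_{k,n},\qquad|\alpha|\le n-d.
\end{equation}

\subsection{Weights}
For $y\in\R^d$ and $\ell\ge1$, let $w_{y,\ell}(x)=\ell^{-1}\varphi((x-y)/\ell)$. A \emph{weight} is a sum $w=\sum c_iw_{y_i,\ell_i}$ with $c_i\ge0$ and finite \emph{mass} $\mu(w)=\sum c_i$. Every derivative of $w$ is $O(\mu(w))$. Setting
\[
\|v\|_w^2=\int w\,|\la D\ra^{1/2}v|^2dx,\qquad\|v\|_{LE}=\|\la D\ra^{1/2}v\|_X,
\]
we have
\begin{equation}\label{LEw}
\int_0^T\|v\|_w^2\,dt\lesssim\mu(w)\|v\|_{LE}^2,\qquad\|v\|_{LE}^2\lesssim\sup_{y,\ell}\int_0^T\|v\|_{w_{y,\ell}}^2dt.
\end{equation}
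For a function $h$ of $x$, and possibly of other variables, let $\|h\|_\W$ be the infimum of the masses of the weights with $|h|\le w(x)$ everywhere. Then
\begin{equation}\label{Wcubes}
\|h\|_{L^\infty}\le\|h\|_\W\lesssim2^k\sum_{Q\in\Q_k}\sup_{x\in Q}|h|,
\end{equation}
where the supremum includes the other variables. If $\|h\|_\W<\infty$, then $\|1_{|x|\ge R}h\|_\W\to0$ as $R\to\infty$, because each term of a weight has compact support. By truncation and mollification, a continuous $h(x)$ of finite norm is therefore a limit in $\W$ of $C_c^\infty$ functions. The gradients converge as well if $\nabla h$ is continuous and has finite norm.

\subsection{Pseudodifferential calculus}
We use the classes $S^l=S^l_{1,0}$ and the standard rules for compositions, adjoints and Sobolev bounds \cite[Section 18.1]{Hor}. We also use the sharp G\r{a}rding inequality for matrices \cite{LN}, \cite[Theorem 18.1.14 and the remarks after it]{Hor}: if $p\in S^l$ and $p+p^*\ge0$ for $|\xi|\ge1$, then
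\[
\Re\la\Op(p)v,v\ra\ge-C\|v\|^2_{H^{(l-1)/2}}.
\]
All constants depend on finitely many seminorms. Homogeneous symbols are tacitly cut off inside $\{|\xi|<1\}$. Rough coefficients are handled by the next lemma.

\begin{lemma}\label{rough}
Let $0<\delta<1$, $l\in\{1,2\}$, $P=\Op(p)\in OPS^l$ and $h\in C^{l+\delta}$.
\begin{enumerate}
\item[(a)] The operator $P\circ h-\sum_{|\alpha|<l}(D^\alpha h)\Op(\partial_\xi^\alpha p)$ is bounded on $L^2$, with norm $\lesssim_P\|h\|_{C^{l+\delta}}$.
\item[(b)] If $l=1$ and $|h|\le w$ for a weight $w$, then for $z=v$ or $z=\bar v$,
\[
|\la hPz,v\ra|\lesssim_P\|v\|_w^2+(\mu(w)+\|h\|_{C^{1+\delta}})\|v\|^2.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The kernel of $PS_k$ is $O(2^{k(d+l)}\la2^k(x-y)\ra^{-d-4})$. Expand $h(y)$ about $x$ to order $l$. By Schur's test, the remainder gives an operator of norm $O(2^{-k\delta}\|h\|_{C^{l+\delta}})$, which is summable in $k$. The polynomial parts add up to $\sum_{|\alpha|\le l}\frac1{\alpha!}(D^\alpha h)\Op(\partial^\alpha_\xi p)$, and here the terms with $|\alpha|=l$ are bounded.

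(b) Decompose the pairing as $\sum_{j,k}\la hS_jPz,S_kv\ra$. When $|j-k|\ge3$, only frequencies $\gtrsim2^{\max(j,k)}$ of $h$ contribute. Such a term is therefore $O(2^{j-(1+\delta)\max(j,k)}\|h\|_{C^{1+\delta}}\|v\|^2)$, which is summable. The remaining terms are bounded by a multiple of
\[
\sum_j\int w\big(2^{-j}|S_jPz|^2+2^j|S_jv|^2\big)dx=\la P_1z,z\ra+\la P_2v,v\ra.
\]
The operators $P_i\in OPS^1$ have seminorms $O(\mu(w))$ and principal symbols $O(w\la\xi\ra)$. Compare them with $\la D\ra^{1/2}w\la D\ra^{1/2}$ by G\r{a}rding's inequality, and note that $\|\bar v\|_w=\|v\|_w$.
\end{proof}

\section{Overview of the proof}\label{overview}
The linear analysis rests on one construction. Given $h$ of finite $\W$ norm, we find a classical symbol $\psi$ whose derivative along the flow is at least $h$, up to an error which is small in $\W$. The supremum of $\psi$ stays bounded as the error shrinks. The multiplier $\sinh\psi$ yields local smoothing, and $e^{-\psi}$, for another choice of $h$, yields the energy estimate. Both are built from the exact coefficients of a fixed datum $u_*$. Approximation comes only afterwards, so no estimates for the flow of a regularized metric are needed.

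For the nonlinear problem we add the dyadic pieces of the datum one at a time. The $k$th correction $v_k$ solves the equation linearized about a function of frequency $\lesssim2^k$, and it has size about $2^{-ks}$ in $L^2$. The quadratic error contains at most three derivatives for \eqref{full}, and two for \eqref{div}. When $s$ exceeds $\frac d2$ by more than this number, the error is no larger than $v_k$. It is then an acceptable $L^1L^2$ source for the next step. Every nonlinear estimate thus reduces to the Leibniz rule.

\section{The bicharacteristic flow}\label{bich}
In this section $g\in C^2_b(\R^d)$ is a uniformly non-degenerate metric. We assume that $|g-g_\infty|+|\nabla g|\le w$ for a constant matrix $g_\infty$ and a weight $w$. Let $a=g^{jk}\xi_j\xi_k$ and $H_a=\nabla_\xi a\cdot\nabla_x-\nabla_xa\cdot\nabla_\xi$. Acting on functions homogeneous of degree zero, $|\xi|^{-1}H_a$ defines a bounded $C^1$ vector field $V$ on $\R^d\times\mathbb S^{d-1}$. Its flow $\Phi_\tau$ is global and $C^1$, and it is reversed by $(x,\omega)\mapsto(x,-\omega)$.

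In the parameter $\tau$, the function $\log|\xi|$ has bounded derivative along a bicharacteristic. Hence the maximal bicharacteristics are reparametrizations of the complete orbits of $V$. The flat velocity $e=2g_\infty\omega$ satisfies, along an orbit,
\begin{equation}\label{vel}
|e|\approx1,\qquad|\dot x-e|+|\dot e|\lesssim w(x).
\end{equation}

\begin{proposition}\label{flow}
Suppose that $g$ is nontrapping.
\begin{enumerate}
\item[(a)] Uniformly over all orbits, two visits to $B_R$, $R\ge1$, are $O(R)$ apart in time, and $\int_\R w'(x(\tau))\,d\tau\lesssim\mu(w')$ for every weight $w'$.
\item[(b)] A metric $g'\in C_b^2$ is uniformly non-degenerate and nontrapping whenever $\|g'-g\|_\W+\|\nabla(g'-g)\|_\W$ is small enough.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose $R_0$ so that $\|1_{|x|\ge R_0}w\|_\W<\epsilon$, where $\epsilon$ is small in terms of $g_\infty$. Call an arc of an orbit \emph{exterior} if it lies in $\{|x|\ge R_0\}$. If $e_0$ is the value of $e$ at a point of such an arc, we claim that
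\begin{equation}\label{straight}
|\dot x-e_0|\le|e_0|/4\quad\text{along the arc}.
\end{equation}
Indeed, as long as this holds with $1/2$ in place of $1/4$, the arc spends time $O(\ell)$ in any ball of radius $2\ell$. Then $\int w\,d\tau\lesssim\epsilon$, and \eqref{vel} gives $|\dot x-e_0|\lesssim\epsilon$. The claim follows by continuity.

By \eqref{straight}, an exterior arc with both ends on $\{|x|=R_0\}$ has length at most $\frac{10}3R_0$, so it stays in $B_{3R_0}$. Thus an orbit which passes from $\overline B_{R_0}$ to $\{|x|>3R_0\}$ never returns to $\overline B_{R_0}$. By nontrapping and compactness, there is $L$ such that
\begin{equation}\label{exit}
\text{every orbit starting in $\overline B_{R_0}$ reaches $\{|x|>3R_0\}$ before time $L$.}
\end{equation}
Consequently, each orbit consists of at most two exterior arcs and a piece of duration at most $L$. With \eqref{straight}, this proves (a).

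It also shows that \eqref{straight} and \eqref{exit} imply nontrapping. For $g'$ as in (b), the proof of \eqref{straight} applies with the same $R_0$. Property \eqref{exit} persists by compactness and Gr\"onwall's inequality. This proves (b).
\end{proof}

In the next lemma, parity refers to the variable $\omega$.

\begin{lemma}\label{transport}
Let $g$ be nontrapping. Let $h$ be a real continuous function on $\R^d\times\mathbb S^{d-1}$, even or odd, with $\|h\|_\W<\infty$. There is $C_0$ such that for every $\epsilon\in(0,1)$ one can find a real $\psi\in C_b^\infty$ and a weight $w_\epsilon$ with
\[
|\psi|\le C_0,\qquad V\psi\ge h-w_\epsilon,\qquad\mu(w_\epsilon)\le\epsilon.
\]
If $h$ is even, then $\psi$ is odd. If $h$ is odd, then $\psi$ is even for $|x|\le1/\epsilon$.
\end{lemma}
\begin{proof}
Take $h_1\in C_c^\infty$ of the same parity as $h$, with $\|h-h_1\|_\W<\epsilon/3$, and put
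\[
\psi_0=\frac12\int_0^\infty(h_1\circ\Phi_{-\tau}-h_1\circ\Phi_\tau)\,d\tau.
\]
By Proposition~\ref{flow}(a), $\psi_0$ is $C^1$ and is bounded independently of $\epsilon$. It satisfies $V\psi_0=h_1$, and its parity is opposite to that of $h$.

Fix a smooth, radial, convex function $\phi$ which vanishes on $B_1$, has $\nabla\phi\in C_b^\infty$, and satisfies $\nabla^2\phi\ge I$ for $2\le|x|\le4$. Let $R\ge1/\epsilon$ be so large that $h_1$ is supported in $\{|x|<R\}$, and set
\[
\psi_1=\varphi(x/2R)\,\psi_0,\qquad\psi_2=(\nabla\phi)(x/R)\cdot e.
\]
The function $\psi_2$ is odd and vanishes for $|x|\le R$. By \eqref{vel},
\[
V\psi_1\ge h_1-CR^{-1}1_{2R\le|x|\le4R},\qquad V\psi_2\ge R^{-1}(\nabla^2\phi)(x/R)(e,e)-Cw1_{|x|\ge R},
\]
with $C$ independent of $\epsilon$ and $R$. Hence, for a large constant $C_1$ which is also independent of them,
\[
V(\psi_1+C_1\psi_2)\ge h_1-CC_1w1_{|x|\ge R}.
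\]
For large $R$ the last term has $\W$ norm less than $\epsilon/3$. Finally, approximate $\psi_1$ in $C^1$ by a smooth function of the same parity, supported in $\{|x|\le5R\}$. By \eqref{Wcubes}, we can make the resulting change in $V\psi_1$ smaller than $\epsilon/3$ in $\W$.
\end{proof}

\section{The linear ultrahyperbolic flow}\label{linear}
Let $\pi_\nu(\xi)$ run through the symbols $\xi_j$ and $\xi_j\xi_k\xi_l\la\xi\ra^{-2}$. The second kind arises when the equation is commuted with derivatives, as in \cite{KPV04}. Consider a triple $\Gamma=(g,b,\tilde b)$ of functions of $(t,x)$, where $g$ is real and symmetric, and $b=(b_\nu)$ and $\tilde b=(\tilde b^j)$ are $m\times m$ matrices. We associate to it
\[
\cL_\Gamma v=\partial_tv+iAv+Bv+\tilde B\bar v,\qquad A=D_jg^{jk}D_k,\quad B=\sum_\nu b_\nu\pi_\nu(D),\quad\tilde B=\tilde b^jD_j.
\]
The homogeneous principal symbols of $A,B,\tilde B$ are written $a(x,\xi)$, $b(x,\xi)$, $\tilde b(x,\xi)$. The last two are odd in $\xi$, and $\Re b$ means $\frac12(b+b^*)$. Fix $0<\delta<1$ and set
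\[
|\Gamma|=|g|+|\nabla g|+|b|+|\tilde b|,\qquad\|\Gamma\|_\cH=\|g\|_{L^\infty C^{2+\delta}}+\|(b,\tilde b)\|_{L^\infty C^{1+\delta}}.
\]

A \emph{reference triple} $\Gamma_0=(g_0,b_0,\tilde b_0)$ is a time-independent triple with the following properties. Its $\cH$ norm is finite. We have $|\Gamma_0-\Gamma_\infty|\le w_0$ for a weight $w_0$ and a constant triple $\Gamma_\infty=(g_\infty,0,0)$. The metric $g_0$ is uniformly non-degenerate and nontrapping. Finally, one of (A), (B), (C) holds, with $b_\nu$ in place of $b^j$. We estimate solutions in the norm
\[
\|v\|_Z=\|v\|_{L^\infty L^2}+\sup_j\|S_jv\|_{l^2_jX_j}.
\]

\begin{theorem}\label{linthm}
Given a reference triple $\Gamma_0$ and $M>0$, there are $\eta,K>0$ with the following property. If $\|\Gamma\|_\cH\le M$ and $\|\Gamma-\Gamma_0\|_\W\le\eta$, then every $v\in L^\infty H^2\cap W^{1,\infty}L^2$ satisfies
\[
\|v\|_Z\le K\big(\|v(0)\|+\|\cL_\Gamma v\|_{L^1L^2}\big).
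\]
\end{theorem}
By Gr\"onwall's inequality, we may add to $\cL_\Gamma$ any real-linear operator which is bounded on $L^2$ uniformly in $t$. Only $K$ changes.

\subsection{The energy identity}
Put $\rho(t)=\|v\|^2+\|v\|\,\|\cL_\Gamma v\|$. Let $\M\in OPS^0$ be scalar and self-adjoint, with real principal symbol $q$, and let $\K=\Op(\kappa)\in OPS^{-1}$ be matrix valued. Both are independent of time. The energy
\[
E(t)=\la\M v,v\ra+\Re\la\K\bar v,v\ra
\]
satisfies $E'=\F_\Gamma(v)+O(\rho)$ at every time when $v$ is differentiable, where
\[
\F_\Gamma(v)=\Re\big\la i[A,\M]v-2\M(Bv+\tilde B\bar v)+i(A\K+\K A)\bar v,\ v\big\ra.
\]
The pairings of $\K$ with the first order terms are $O(\|v\|^2)$, since $B$ and $\tilde B$ map $L^2$ to $H^{-1}$. The operator $\K$ is needed only in case (B).

\begin{lemma}\label{compare}
If $|\Gamma-\Gamma'|\le w$ for a weight $w$, then
\[
|\F_\Gamma(v)-\F_{\Gamma'}(v)|\le C\|v\|_w^2+C\big(\mu(w)+\|\Gamma-\Gamma'\|_\cH\big)\|v\|^2,
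\]
where $C$ depends only on seminorms of $\M$ and $\K$.
\end{lemma}
\begin{proof}
The form $\F_\Gamma$ is linear in $\Gamma$. Write $\Gamma-\Gamma'=(h,\beta,\tilde\beta)$. By the Leibniz rule and Lemma~\ref{rough}(a), all coefficients can be moved to the left, modulo operators bounded on $L^2$. For example,
\[
\M D_jh^{jk}D_k=\M D_jD_k\circ h^{jk}-\M D_j\circ(D_kh^{jk}),
\]
so that
\[
[D_jh^{jk}D_k,\M]=h^{jk}[D_j D_k,\M]+\nabla h\cdot OPS^1+\text{bounded}.
\]
Each operator in $\F_{\Gamma-\Gamma'}$ thus becomes a sum of terms $h'P$, where $P\in OPS^1$ and $h'$ is an entry of $h,\nabla h,\beta$ or $\tilde\beta$. Apply Lemma~\ref{rough}(b).
\end{proof}

\subsection{Positive commutators}
From now on $V$ is the vector field of $g_0$. For a matrix symbol $\gamma$, write $\gamma^\sharp(x,\xi)=\gamma(x,\xi)+\gamma(x,-\xi)^T$. Its operator norm $|\gamma^\sharp|$ is even in $\xi$.

\begin{lemma}\label{poscom}
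Let $q$ and $\kappa$ be homogeneous of degrees $0$ and $-1$, and let $\M=\frac12(\Op(q)+\Op(q)^*)$. Put $\gamma=q\tilde b_0-ia_0\kappa$. Suppose that, for some weights $w_1,w_2$,
\begin{equation}\label{hyp}
Vq-2q\Re b_0-|\gamma^\sharp|\ge w_1-w_2\qquad\text{for }|\xi|=1.
\end{equation}
For each $\epsilon>0$ there are $\eta,C>0$ such that, if $\|\Gamma\|_\cH\le M$ and $\|\Gamma-\Gamma_0\|_\W\le\eta$,
\[
\int_0^t\|v\|_{w_1}^2\le E(t)-E(0)+C_d(\mu(w_2)+\epsilon)\|v\|_{LE}^2+C\int_0^t\rho,\qquad 0\le t\le T.
\]
The constant $C_d$ depends only on the dimension.
\end{lemma}
\begin{proof}
Choose a triple $\Gamma_1\in\Gamma_\infty+C_c^\infty(\R^d)$ with $\|\Gamma_1-\Gamma_0\|_\W\le\eta$. Let $w$ be a weight of mass at most $3\eta$ which dominates $|\Gamma_1-\Gamma_0|+|\Gamma-\Gamma_0|$. Put $\gamma_1=q\tilde b_1-ia_1\kappa$. By \eqref{hyp}, for a constant $C_1=C_1(q,\kappa)$, the Hermitian symbol
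\[
p=H_{a_1}q-2q\Re b_1-(w_1-w_2-C_1w)|\xi|
\]
satisfies $p\ge|\gamma_1^\sharp|$ for $|\xi|\ge1$.

The transpose of $\Op(\gamma_1)$ has principal symbol $\gamma_1(x,-\xi)^T$. Therefore $2\la\Op(\gamma_1)\bar v,v\ra=\la\Op(\gamma_1^\sharp)\bar v,v\ra+O(\|v\|^2)$, and the symbol calculus gives
\[
\F_{\Gamma_1}(v)=\|v\|_{w_1}^2-\|v\|^2_{w_2+C_1w}+\Re\la\Op(p)v-\Op(\gamma_1^\sharp)\bar v,v\ra+O(\|v\|^2).
\]
The third term is half the real part of the quadratic form, evaluated at $(v,\bar v)$, of the operator with symbol
\[
\begin{pmatrix}p(x,\xi)&-\gamma_1^\sharp(x,\xi)\\[2pt]-\gamma_1^\sharp(x,\xi)^*&\overline{p(x,-\xi)}\end{pmatrix}\ge0.
\]
By G\r{a}rding's inequality it is at least $-C\|v\|^2$. Lemma~\ref{compare} now yields
\[
\F_\Gamma(v)\ge\|v\|_{w_1}^2-\|v\|^2_{w_2+C_2w}-C\|v\|^2,\qquad C_2=C_2(q,\kappa).
\]
Take $\eta$ with $3C_2\eta\le\epsilon$, integrate in time, and use \eqref{LEw}.
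\end{proof}

\section{Proof of the main linear estimate}\label{linproof}
We prove Theorem~\ref{linthm}. Constants may depend on $\Gamma_0$ and $M$, and dependence on $\epsilon$ is displayed. The number $\eta\le1$ will be decreased finitely many times. Fix a weight $w'\ge|\Gamma-\Gamma_0|$ of mass at most $2\eta$, and put
\[
\mathcal E=\|v\|_{L^\infty L^2}^2+\int_0^T\rho,\qquad\rho_1=\rho+\|v\|_{w_0}^2+\|v\|_{w'}^2.
\]
Let $H_\infty=2g_\infty\xi\cdot\nabla_x$. When $\K=0$, Lemma~\ref{compare} with $\Gamma'=\Gamma_\infty$ gives
\begin{equation}\label{flat}
\big|E'-\Re\la\Op(H_\infty q)v,v\ra\big|\lesssim\rho_1,
\end{equation}
uniformly for $\M$ in bounded subsets of $OPS^0$.

\subsection{The local energy estimate}
The symbols
\[
q_{y,\ell}=\sum_{j=1}^d\arctan\Big(\frac{x_j-y_j}\ell\Big)\frac{(g_\infty\xi)_j}{\la\xi\ra},\qquad y\in\R^d,\ \ell\ge1,
\]
are bounded in $S^0$. Since $g_\infty$ is invertible,
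\begin{equation}\label{arctan}
H_\infty q_{y,\ell}\ge c\,w_{y,\ell}\la\xi\ra-C.
\end{equation}
Hence \eqref{flat}, G\r{a}rding's inequality and \eqref{LEw} imply
\begin{equation}\label{step0}
\|v\|_{LE}^2\lesssim\mathcal E+\int_0^T\|v\|_{w_0}^2+\eta\|v\|_{LE}^2.
\end{equation}

To bound the middle term, choose $C_1$ with $2|b_0|+2|\tilde b_0|\le C_1w_0$ on $|\xi|=1$. Apply Lemma~\ref{transport} with $h=(C_1+1)w_0$, and take $q=\sinh\psi$ and $\kappa=0$. Since $\psi$ is odd, $|q(x,\pm\xi)|\le\cosh\psi(x,\xi)$. The left side of \eqref{hyp} is therefore at least
\[
(V\psi-C_1w_0)\cosh\psi\ge w_0-(\cosh C_0)\,w_\epsilon.
\]
Lemma~\ref{poscom} gives $\int_0^T\|v\|_{w_0}^2\le C_\epsilon\mathcal E+C\epsilon\|v\|_{LE}^2$ for small $\eta$. Insert this in \eqref{step0}, and fix first $\epsilon$ and then $\eta$ small. We obtain
\begin{equation}\label{LE}
\|v\|_{LE}^2\lesssim\mathcal E.
\end{equation}

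\subsection{The $L^2$ estimate}
Let $\epsilon$ be a new small parameter. Apply Lemma~\ref{transport} with $h=-2\Re b_0$ in case (A), where this function is scalar and odd, and with $h=2|b_0|$ otherwise. For $q=-e^{-\psi}$ and $|\xi|=1$ we have
\[
Vq-2q\Re b_0=e^{-\psi}(V\psi+2\Re b_0)\ge-e^{C_0}w_\epsilon.
\]
We claim that $\kappa$ can be chosen so that the $\W$ norm of $\gamma^\sharp$ on $|\xi|=1$ is $o(1)$ as $\epsilon\to0$.
\begin{enumerate}
\item[(A)] Take $\kappa=0$. As $\tilde b_0$ is symmetric and odd, $\gamma^\sharp=(q(x,\xi)-q(x,-\xi))\tilde b_0$. This vanishes for $|x|\le1/\epsilon$, and is bounded by $2e^{C_0}|\tilde b_0|$.
\item[(B)] Here $|a_0|\gtrsim1$ on $|\xi|=1$. Let $\kappa$ be a smooth, compactly supported approximation of $q\tilde b_0/(ia_0)$ in $\W$, extended by homogeneity.
\item[(C)] Take $\kappa=0$, so that $\gamma=0$.
\end{enumerate}
Lemma~\ref{poscom} with $w_1=0$ now gives, for $\eta$ small depending on $\epsilon$,
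\[
-E(t)\le C_\epsilon\Big(\|v(0)\|^2+\int_0^T\rho\Big)+o(1)\|v\|_{LE}^2.
\]
On the other hand, G\r{a}rding's inequality and interpolation give
\[
-E(t)\ge\tfrac12e^{-C_0}\|v(t)\|^2-C_\epsilon\|v(t)\|_{H^{-1}}^2.
\]
Pairing the equation with $\la D\ra^{-2}v$ shows that $\frac d{dt}\|v\|^2_{H^{-1}}\lesssim\rho$. Since $C_0$ does not depend on $\epsilon$, we can use \eqref{LE} to absorb the $o(1)$ term. Thus
\[
\|v\|_{L^\infty L^2}^2\lesssim\|v(0)\|^2+\int_0^T\rho.
\]
The same holds on every interval $[0,t]$ with $t\le T$. By Gr\"onwall's inequality, \eqref{LE} and \eqref{LEw},
\begin{equation}\label{L2}
\mathcal E+\int_0^T\rho_1\lesssim\big(\|v(0)\|+\|\cL_\Gamma v\|_{L^1L^2}\big)^2.
\end{equation}

\subsection{Summation over cubes}
Fix $j$, and let $Q$ range over $\Q_j$. For any choice of signs, the operator $\M=S_j(\sum\pm\chi_Q^2)S_j$ is bounded in $OPS^0$ uniformly in $j$. Moreover, $H_\infty q$ is bounded in $S^0$, because $|\xi|\lesssim2^j$ on the support of $q$ and $\nabla\chi_Q=O(2^{-j})$. Choosing the signs at each time, we get from \eqref{flat}
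\[
\sum_Q\Big|\frac d{dt}\|\chi_QS_jv\|^2\Big|\lesssim\rho_1,\qquad\text{so}\qquad\|S_jv\|^2_{l^2_jL^\infty L^2}\lesssim\mathcal E+\int_0^T\rho_1.
\]

Next choose $(y_Q,\ell_Q)$ such that $\|\chi_QS_jv\|_X^2\lesssim\int_0^T\!\int w_{y_Q,\ell_Q}|\chi_QS_jv|^2$. The symbol $q=\varphi_j^2\sum\chi_Q^2q_{y_Q,\ell_Q}$ is bounded in $S^0$. By \eqref{arctan},
\[
H_\infty q\ge c\,2^j\varphi_j^2\sum_Q\chi_Q^2w_{y_Q,\ell_Q}-C.
\]
Then \eqref{flat} and G\r{a}rding's inequality give $2^j\|S_jv\|^2_{l^2_jX}\lesssim\mathcal E+\int_0^T\rho_1$. In view of \eqref{L2}, Theorem~\ref{linthm} is proved. \qed

\section{Well-posedness for the nonlinear flow}\label{nonlin}
Expanding the divergence turns \eqref{div} into a case of \eqref{full} with $g$ independent of $\nabla u$. Put $r=2$ in that case and $r=3$ otherwise. Fix $\delta\in(0,1)$ with $s\ge\frac d2+r+2\delta$. We write the equation as
\[
N(u):=\partial_tu+\N(u)=0,\qquad\N(u)=-i\big(g^{jk}\partial_j\partial_ku-F\big).
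\]
By \eqref{lin}, the derivative $N'(U)$ is $\cL_{\Gamma(U)}$ plus terms of order zero. The metric in $\Gamma(U)$ is a smooth function of $\partial^{\le r-2}U$. The coefficients $b,\tilde b$ are smooth functions of $\partial^{\le r-1}U$ which vanish at the origin. The coefficients of order zero are smooth functions of $\partial^{\le2}U$. The second derivative has the form
\begin{equation}\label{second}
\N''(U)[y,v]=\sum_{\substack{|\alpha|,|\beta|\le2\\|\alpha|+|\beta|\le r}}h_{\alpha\beta}(\partial^{\le2}U)[\partial^\alpha y,\partial^\beta v],
\end{equation}
with real-bilinear maps $h_{\alpha\beta}$ depending smoothly on their arguments.

The coefficients are controlled by the norm
\[
\|U\|_\cC=\|U\|_{L^\infty C^{r+\delta}}+\sum_{|\alpha|<r}\|\partial^\alpha U\|_\W.
\]
On bounded subsets of $\cC$, the norm $\|\Gamma(U)\|_\cH$ is bounded and $\|\Gamma(U)-\Gamma(U')\|_\W\lesssim\|U-U'\|_\cC$. By \eqref{sob} and \eqref{Wcubes},
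\begin{equation}\label{Cbound}
\|v\|_\cC\lesssim2^{k(s-\delta)}|v|_{k,d+4}.
\end{equation}
In particular $\|S_ju_0\|_\cC\lesssim2^{-j\delta}\|u_0\|_{l^1H^s}$, so $l^1H^s\subset\cC$.

Fix an admissible $u_*\in l^1H^s$. Then $\Gamma(u_*)$ is a reference triple. Constants below may depend on $u_*$.

\subsection{The linearized equation at a fixed scale}
Define
\[
[v]_{k,n}=|v|_{k,n}+\sup_{j\le k}2^{-(k-j)d/2}\|S_jv\|_{l^1_jX_j}+\sup_{j>k}2^{(j-k)n}\|S_jv\|_{l^1_jX_j}.
\]

\begin{proposition}\label{scale}
For each $n_0$ there are $\eta,K>0$ with the following property. Suppose that $\|U-u_*\|_\cC\le\eta$ and that $U$ has frequencies in $\{|\xi|\le2^{k+1}\}$. Let $n\in[2,n_0]$ be even and $n'=n+2d+6$. If the right side below is finite, then the problem $N'(U)v=f$, $v(0)=v_0$, has a unique solution in $L^\infty H^2$, and
\[
[v]_{k,n}\le K\big(|v_0|_{k,n'}+T|f|_{k,n'}\big).
\]
\end{proposition}
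\begin{proof}
Write $L=N'(U)$. We apply Theorem~\ref{linthm} to finitely many reference triples, and take $\eta$ small enough for all of them.

\emph{Step 1: higher derivatives.} By Bernstein's inequality and the chain rule,
\[
|\partial^\alpha g|\lesssim2^{k(|\alpha|-2)_+},\qquad|\partial^\alpha(b,\tilde b)|\lesssim2^{k(|\alpha|-1)_+},\qquad|\partial^\alpha(c,\tilde c)|\lesssim2^{k|\alpha|}.
\]
For even $l\le n'$, the operator $\la D\ra^l$ is differential, and the Leibniz rule gives
\begin{equation}\label{commute}
\la D\ra^lLv=\cL_{\Gamma^l}\la D\ra^lv+O_{L^2}\big(2^{kl}\|v\|_{H^l_k}\big).
\end{equation}
Here $\Gamma^l$ is obtained from $\Gamma(U)$ by adding to $B$ the operator with symbol $l\la\xi\ra^{-2}\xi\cdot\nabla_xa$. This symbol is real and scalar, so the same modification of $\Gamma(u_*)$ is again a reference triple. Set $\|v\|_{Z^l}=\|v\|_Z+2^{-kl}\|\la D\ra^lv\|_Z$, which controls $\|v\|_{L^\infty H^l_k}$. Theorem~\ref{linthm} and Gr\"onwall's inequality give, uniformly in $k$,
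\begin{equation}\label{Zl}
\|v\|_{Z^l}\lesssim\|v(0)\|_{H^l_k}+\|Lv\|_{L^1H^l_k},\qquad v\in L^\infty H^{l+2}\cap W^{1,\infty}H^l.
\end{equation}

\emph{Step 2: existence.} By \eqref{commute}, the operator $L_1=\la D\ra^{n'}L\la D\ra^{-n'}$ equals $\cL_{\Gamma^{n'}}$ plus a bounded operator. Take its adjoint for the real $L^2$ pairing, and reverse time. By Lemma~\ref{rough}(a), this replaces the triple $(g,b,\tilde b)$ by $(-g,b^*,-\tilde b^T)$, modulo bounded operators. This operation preserves reference triples. Hence $\|\phi\|_{L^\infty L^2}\lesssim_k\|L_1^*\phi\|_{L^1L^2}$ for $\phi\in C^1([0,T];H^2)$ with $\phi(T)=0$. The Hahn--Banach theorem then gives a solution $v\in L^\infty H^{n'}$. By the equation, $\partial_tv\in L^\infty H^{n'-2}$. Uniqueness follows from \eqref{Zl} with $l=0$.

\emph{Step 3: decay away from the data.} We have $v=\sum_{Q\in\Q_k}v^Q$, where $v^Q$ is the solution with data $\chi_Qv_0$ and $\chi_Qf$. Let $m_Q=\|\chi_Qv_0\|_{H_k^{n'}}+\|\chi_Qf\|_{L^1H_k^{n'}}$. For $Q'\in\Q_k$ at distance $2^kJ$ from $Q$, we claim that
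\begin{equation}\label{offdiag}
\|\chi_{Q'}v^Q\|_{Z^n}\lesssim(1+J)^{-d-1}m_Q.
\end{equation}
For bounded $J$, apply \eqref{Zl} to $\chi_{Q'}v^Q$ and to $v^Q$. For large $J$, choose real cutoffs $\zeta_0=\chi_{Q'},\zeta_1,\dots,\zeta_{d+1},\zeta_{d+2}=1$, each equal to $1$ near the support of the previous one. We arrange that $\zeta_1,\dots,\zeta_{d+1}$ vanish on the support of $\chi_Q$ and satisfy $|\partial^\alpha\zeta_i|\lesssim(2^kJ)^{-|\alpha|}$.

For $i\le d+1$, the function $\zeta_iv^Q$ vanishes initially and satisfies $L(\zeta_iv^Q)=[L,\zeta_i]\zeta_{i+1}v^Q$. The commutator is a first order differential operator whose coefficients contain derivatives of $\zeta_i$. So \eqref{Zl} gives
\[
\|\zeta_iv^Q\|_{Z^l}\lesssim J^{-1}\|\zeta_{i+1}v^Q\|_{Z^{l+2}}\qquad(1\le i\le d+1),
\]
and the same bound without $J^{-1}$ for $i=0$. Iterating, and using $\|v^Q\|_{Z^{n'-2}}\lesssim m_Q$, we obtain \eqref{offdiag}. Summing over $Q$ and $Q'$ yields
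\begin{equation}\label{sumQ}
\sum_{Q'\in\Q_k}\|\chi_{Q'}v\|_{Z^n}\lesssim|v_0|_{k,n'}+T|f|_{k,n'}.
\end{equation}
This bounds $|v|_{k,n}$.

\emph{Step 4: the other scales.} Let $z$ be supported where $\chi_{Q'}$ is. There are $O(2^{(k-j)_+d})$ cubes of $\Q_j$ within distance $O(2^{\max(j,k)})$ of $Q'$, and on these we use Cauchy--Schwarz. The other cubes contribute $O(\|z\|_{L^\infty L^2})$, by the rapid decay of the kernel of $S_j$ and the bound $\|\cdot\|_{X_j}\lesssim2^{j/2}\|\cdot\|_{L^\infty L^2}$. Thus
\[
\|S_jz\|_{l^1_jX_j}\lesssim2^{(k-j)_+d/2}\|z\|_Z.
\]
For $j\le k$, take $z=\chi_{Q'}v$. For $j>k$, take $z=\la D\ra^n(\chi_{Q'}v)$, and note that on frequencies $\approx2^j$ the operator $2^{jn}\la D\ra^{-n}$ is a convolution with a kernel bounded in $L^1$. Summing in $Q'$ by \eqref{sumQ} completes the proof.
\end{proof}

\subsection{Existence}
We first prove a local form of Theorem~\ref{main}.

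\begin{proposition}\label{local}
Let $\sigma\ge s$. There are $T>0$ and a neighborhood $\mathcal U$ of $u_*$ in $l^1H^s$ such that each $u_0\in\mathcal U$ generates a solution $u\in C([0,T];l^1H^s)\cap l^1X^s$ with admissible values. This solution is unique in $L^\infty H^s$ on any interval $[0,T']\subset[0,T]$, and depends continuously on $u_0\in\mathcal U$. If $u_0\in l^1H^\sigma$, then $u\in C([0,T];l^1H^\sigma)\cap l^1X^\sigma$.
\end{proposition}

Fix an even $n$ such that $p:=n-d-2\ge\sigma+2$. Take $\eta$ from Proposition~\ref{scale} with $n_0=n+2d+8$. By Proposition~\ref{flow}(b), we may assume that $U(t)$ is admissible whenever $\|U-u_*\|_\cC\le\eta$. For $\|u_0-u_*\|_{l^1H^s}\le1$, define the envelope
\[
\beta_k=\sum_{j\le k}2^{-(k-j)(p-1)}\|S_ju_0\|_{l^1_jL^2}.
\]
It satisfies
\begin{equation}\label{env}
\|(2^{k\theta}\beta_k)\|_{\ell^2}\le2\|u_0\|_{l^1H^\theta}\quad(s\le\theta\le\sigma),\qquad\sum_{j<k}2^{-(k-j)p}\beta_j\le\beta_k.
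\end{equation}
In particular $\beta_k\lesssim2^{-ks}$.

For a large $k_0$, start from the time-independent function $u_{k_0}=S_{<k_0}u_0$. For $k\ge k_0$, put $U_k=S_{\le k}u_k$ and $R_k=N(u_k)$, and define
\begin{equation}\label{scheme}
N'(U_k)v_k=-S_{\le k}R_k,\qquad v_k(0)=S_ku_0,\qquad u_{k+1}=u_k+v_k.
\end{equation}
Then $R_{k+1}=(1-S_{\le k})R_k+e_k$, where
\begin{equation}\label{error}
e_k=\int_0^1\big(\N'(u_k+\tau v_k)-\N'(U_k)\big)v_k\,d\tau.
\end{equation}
Set $e_{k_0-1}=R_{k_0}$. Since $(1-S_{\le k})S_{<k}=0$, induction gives
\begin{equation}\label{resid}
R_k=e_{k-1}+(1-S_{<k})\sum_{k_0-1\le j\le k-2}e_j.
\end{equation}
Whenever $\|U_k-u_*\|_\cC\le\eta$, Proposition~\ref{scale} and \eqref{smooth} give
\begin{equation}\label{step}
[v_k]_{k,n}\le K_1\big(\beta_k+T|R_k|_{k,0}\big),
\end{equation}
with $K_1$ independent of $k$, $k_0$ and $T$. We show by induction that
\begin{equation}\label{induct}
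[v_k]_{k,n}\le2K_1\beta_k,\qquad k\ge k_0.
\end{equation}
Assume this for all indices in $[k_0,k)$.

\emph{The coefficients stay close.} We have
\[
U_k-u_*=(u_0-u_*)-\sum_{j\ge k_0}S_ju_0+\sum_{k_0\le j<k}S_{\le k}v_j.
\]
By \eqref{Cbound}, this is $O(\|u_0-u_*\|_{l^1H^s}+2^{-k_0\delta})$ in $\cC$, and so is $u_k-u_*$. We fix $\mathcal U$ and $k_0$ so that both are at most $\eta$.

\emph{The errors are no larger than the corrections.} Let $k_0\le j<k$ and $|\alpha|\le n-d$. By \eqref{sob}, the pieces $S_iu_0$ and $v_i$ of $u_{j+1}$ have $\alpha$th derivative $O(2^{i(|\alpha|-r-2\delta)})$ in $L^\infty$. Summing over $i$, we get
\[
\|\partial^\alpha u_j\|_{L^\infty}+\|\partial^\alpha U_j\|_{L^\infty}\lesssim2^{j(|\alpha|-r)_+}.
\]
Since $u_j-U_j=(1-S_{\le j})u_j$, the function $y=u_j-U_j+\tau v_j$ then satisfies
\[
\|\partial^\alpha y\|_{L^\infty}\lesssim2^{j(|\alpha|-r)}.
\]
The integrand in \eqref{error} is $\int_0^1\N''(U_j+\tau'y)[y,v_j]\,d\tau'$. By \eqref{second} and the Leibniz rule,
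\[
|e_j|_{j,p}\lesssim\sum_{|\alpha|+|\beta|\le r}2^{j(|\alpha|-r)}2^{j|\beta|}|v_j|_{j,p+2}\lesssim\beta_j.
\]
For $j=k_0-1$ we have $e_j=\N(u_{k_0})$ and $\N(0)=0$. Hence $|e_j|_{j,p}\lesssim|u_{k_0}|_{j,p+2}\le C(k_0)\beta_j$.

\emph{Closing the induction.} By \eqref{resid}, \eqref{smooth} and \eqref{env},
\begin{equation}\label{Rk}
|R_k|_{k,0}\le C(k_0)\sum_{j<k}2^{-(k-j)p}\beta_j\le C(k_0)\beta_k.
\end{equation}
Fix $T\le\min(1,1/C(k_0))$. Then \eqref{step} gives \eqref{induct}.

\emph{Convergence.} For $s\le\theta\le\sigma$, we have $\frac d2+1\le\theta\le n-1$. Hence \eqref{induct} gives $2^{j\theta}\|S_jv_k\|_{l^1_jX_j}\lesssim2^{-|j-k|}2^{k\theta}\beta_k$. By Young's inequality,
\begin{equation}\label{tail}
\Big\|\sum_{k\ge k_1}v_k\Big\|_{l^1X^\theta}^2\lesssim\sum_{k\ge k_1}2^{2k\theta}\beta_k^2,\qquad k_1\ge k_0.
\end{equation}
So $u_k$ converges to some $u$ in $l^1X^\theta$ whenever $u_0\in l^1H^\theta$. Each $v_k$ is continuous in time with values in $L^2$, and hence in $l^1H^\theta$ by dominated convergence. Thus $u\in C([0,T];l^1H^\theta)$, and $u(0)=u_0$. By \eqref{Rk}, $N(u_k)\to0$ in $L^\infty L^2$, so $N(u)=0$. Finally, $\|u-u_*\|_\cC\le\eta$, so $u(t)$ is admissible.

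\subsection{Uniqueness}
Let $u+z\in L^\infty H^s$ be another solution with the same datum. Then $z\in W^{1,\infty}L^2$, $z(0)=0$, and
\[
N'(u)z=-\int_0^1(1-\tau)\,\N''(u+\tau z)[z,z]\,d\tau.
\]
For $|\alpha|+|\beta|\le r$ we have $s-|\beta|>\frac d2+|\alpha|$. Sobolev embedding and interpolation give
\[
\|\partial^\alpha z\|_{L^\infty}\|\partial^\beta z\|\lesssim\|z\|_{H^{s-|\beta|}}\|z\|_{H^{|\beta|}}\lesssim\|z\|_{H^s}\|z\|.
\]
Hence $\|N'(u)z\|\lesssim\|z\|$ by \eqref{second}. Theorem~\ref{linthm} applies to $N'(u)$, and Gr\"onwall's inequality gives $z=0$.

\subsection{Continuous dependence}
Let $u_0^{(i)}\to u_0$ in $\mathcal U$. We claim that, for each fixed $k$,
\[
u_k^{(i)}\to u_k\ \text{ in }l^1X^s,\qquad|R_k^{(i)}-R_k|_{k,0}\to0.
\]
This is clear for $k=k_0$. If it holds for $k$, then $U_k^{(i)}\to U_k$ uniformly with all spatial derivatives, and
\[
N'(U_k^{(i)})(v_k^{(i)}-v_k)=-S_{\le k}(R_k^{(i)}-R_k)-\big(\N'(U_k^{(i)})-\N'(U_k)\big)v_k.
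\]
By Proposition~\ref{scale} and the choice of $n_0$, the norm $|v_k|_{k,n'+2}$ is finite. So the right side tends to zero in $|\cdot|_{k,n'}$, and the same proposition gives $[v_k^{(i)}-v_k]_{k,n}\to0$. By \eqref{error}, $|e_k^{(i)}-e_k|_{k,0}\to0$ as well. This proves the claim for $k+1$.

The sequences $(2^{ks}\beta_k^{(i)})_k$ converge in $\ell^2$, so the tails in \eqref{tail} are small uniformly in $i$. Thus $u^{(i)}\to u$ in $l^1X^s$, and hence in $C([0,T];l^1H^s)$. Proposition~\ref{local} is proved. \qed

\subsection{Proof of Theorem~\ref{main}}
Let $T_*$ be the supremum of the times $T$ for which there is a solution in $C([0,T];l^1H^s)\cap l^1X^s$ with admissible values. By Proposition~\ref{local}, $T_*>0$ and these solutions agree. This gives (i).

For $T<T_*$, the set $u([0,T])$ is compact in $l^1H^s$ and consists of admissible functions. Given $\sigma\ge s$, cover it by finitely many of the neighborhoods of Proposition~\ref{local}. Divide $[0,T]$ into intervals shorter than the least of the corresponding times, and apply the proposition on each in turn. The $l^1X^\sigma$ norm is subadditive in the time interval, so (ii), (iii) and (iv) follow. \qed

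\section{Ill-posedness for ultrahyperbolic systems}\label{counter}
We prove Theorem~\ref{ill}. The example couples two waves with opposite null frequencies. They travel in opposite directions and amplify each other.

After a linear change of variables, $g^{jk}\partial_j\partial_k=P:=\partial_1\partial_2+\sum_{j\ge3}\pm\partial_j^2$. Consider the system
\begin{equation}\label{ex}
i\partial_tu^1+Pu^1=u^1\partial_2\bar u^2,\qquad i\partial_tu^2+Pu^2=-u^1\partial_2\bar u^1.
\end{equation}
Any further components solve the free equation and play no role. Write $x=(x_1,x')$. Fix real functions $\zeta,\chi\in C_c^\infty(\R^{d-1})$ with $\zeta\ne0$ and $\chi\zeta=\zeta$, and let
\[
u_*=(\chi(x')\sech x_1,\,0),\qquad\phi_1=e^{-x_1/2}\sech x_1,\qquad\phi_2=e^{x_1/2}\sech x_1.
\]
The pair $(\phi_1,\phi_2)$ is the classical Zakharov--Shabat eigenfunction for the potential $\sech$ (see \cite{SY}). Direct differentiation gives
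\begin{equation}\label{ZS}
\phi_1'+\phi_2\sech x_1=\tfrac12\phi_1,\qquad-\phi_2'+\phi_1\sech x_1=\tfrac12\phi_2.
\end{equation}

For $\lambda\ge1$, let $h_\lambda=\lambda^{-s}e^{i\lambda x_2}\phi_1\zeta$. Fix an integer $n>s$. We have $|\partial^\alpha h_\lambda|_{0,0}\lesssim\lambda^{|\alpha|-s}$, and hence
\[
\|S_jh_\lambda\|_{l^1_jL^2}\lesssim\lambda^{-s}\min\{1,(2^{-j}\lambda)^n\}.
\]
So $h_\lambda$ is bounded in $l^1H^s$. This argument applies equally in the original coordinates.

Suppose that the theorem fails. Then, for some $\epsilon,T>0$ and all $\lambda$, there are solutions $u$ with data $u_*+(\epsilon h_\lambda,0)$ which are bounded in $L^\infty([0,T];H^s)$ uniformly in $\lambda$. Define
\[
I(t)=\lambda^s\int(u^1\phi_1+\bar u^2\phi_2)\,\zeta\,e^{-i\lambda x_2}dx.
\]
For any Schwartz function $\Psi$ and any $\theta\ge0$,
\begin{equation}\label{test}
\Big|\int f\,\Psi\,e^{-i\lambda x_2}dx\Big|\lesssim_{\Psi,\theta}\lambda^{-\theta}\|f\|_{H^\theta}.
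\end{equation}
Hence $|I(t)|\le C$ for all $t\le T$ and all $\lambda$. Also, $I(0)\to I_0:=\epsilon\int\phi_1^2\zeta^2\,dx>0$ as $\lambda\to\infty$.

By the equation, $\|u(t)-u(0)\|_{H^{s-2}}\lesssim t$. Interpolation gives $\|u(t)-u_*\|_{H^{s-1}}\lesssim t^{1/2}+\lambda^{-1}$. We compute $I'$ from
\[
\partial_tu^1=iPu^1-iu^1\partial_2\bar u^2,\qquad\partial_t\bar u^2=-iP\bar u^2-i\bar u^1\partial_2u^1.
\]
First replace the undifferentiated factors $u^1$ and $\bar u^1$ by $\chi\sech x_1$. Since $H^{s-1}$ is an algebra, \eqref{test} shows that this changes $I'$ by $O(1+\lambda t^{1/2})$. Then integrate by parts. The terms in which no derivative falls on the exponential are $O(1)$, again by \eqref{test}. The remaining terms add up to
\[
\lambda^{s+1}\int\Big(u^1(\phi_1'+\phi_2\sech x_1)+\bar u^2(-\phi_2'+\phi_1\sech x_1)\Big)\zeta e^{-i\lambda x_2}dx.
\]
By \eqref{ZS}, we conclude that
\[
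I'=\tfrac\lambda2I+O(1+\lambda t^{1/2}).
\]
For each fixed $\tau>0$, it follows that $I(\tau/\lambda)\to e^{\tau/2}I_0$ as $\lambda\to\infty$. For large $\tau$ this contradicts $|I|\le C$. \qed

\end{document}
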